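\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sS}{\mathsf{S}}

\title[An $L^2$ approach to the perturbation of orthogonal polynomials]{An $L^2$ approach to the perturbation of orthogonal polynomials: A short proof of a theorem of Ding and Trogdon}
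\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the perturbation theorem of Ding and Trogdon, which compares the orthogonal polynomials of two measures, at growing degree, through the difference of their Stieltjes transforms on a contour. The proof regards the two measures as nearby inner products on a finite-dimensional space of polynomials. It uses no singular integral equation, no steepest descent analysis and no theta functions.

We obtain the theorem as stated, for several intervals with spikes, and with the stated smallness condition and error term. The density need not be analytic, and the spikes may be arbitrarily light. As an application, we expand the output of the Lanczos algorithm to first order.
\end{abstract}

\maketitle

\section{Introduction}

We study how orthogonal polynomials respond to a small change in the orthogonality measure. More specifically, $\mu$ is a measure with square-root edges on finitely many intervals and with finitely many point masses (spikes), and $\nu$ is a second measure, possibly discrete. The Stieltjes transforms of $\mu$ and $\nu$ differ by $\OO(E)$ on a contour at distance $\eta$ from the intervals. The main perturbation theorem of Ding and Trogdon \cite[Theorem~2.4]{DT} states that, if $n=\OO(\eta^{-1/2})$ and $E\eta^{-1/2}\to0$, then the degree $n$ polynomials of the two measures are related by an explicit first-order formula with error $\OO(E^2\eta^{-1})$.\footnote{Statement numbers in \cite{DT} refer to the arXiv version.}

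The motivation comes from numerical linear algebra. The Lanczos and conjugate gradient algorithms are governed by the orthogonal polynomials of a spectral measure of the input matrix. When the matrix is random, a local law compares the Stieltjes transform of this measure with a deterministic one, which is the information the theorem requires. The theorem has since been used for spike detection in sample covariance matrices \cite{ADT}.

Our purpose is to prove the theorem by elementary means. We discuss the original proof and other related work in Sections~\ref{sec:RH} and \ref{sec:related}, and outline our argument in Section~\ref{sec:overview}.

\subsection{The Riemann--Hilbert approach}\label{sec:RH}

The argument in \cite{DT} starts from the Fokas--Its--Kitaev matrices \cite{FIK} of $\mu$ and $\nu$. Their normalized ratio $X_n$ solves a Riemann--Hilbert problem on the contour, which is solved by a Neumann series once the jump is uniformly close to the identity. To estimate the jump, Ding and Trogdon derive strong asymptotics for the polynomials of $\mu$. This takes a six-step steepest descent analysis, with a Szeg\H{o} function and a model problem solved by theta functions on a hyperelliptic surface. The later stability analysis of Chen and Trogdon \cite[Section~4]{CT}, for one interval, also uses Riemann--Hilbert problems. We know of no earlier proof of the theorem that avoids them.

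The choice of norm also affects the exponents. The bound on the jump supplied by \cite[Lemma~2.3]{DT} is $\OO(E\eta^{-1})$. Inserted in \cite[Proposition~2.1]{DT}, it requires $E\eta^{-1}\to0$ and gives the error $\OO(E^2\eta^{-2})$, which is less than the theorem asserts. Indeed, the jump can be unbounded under the hypotheses of the theorem; see Remark~\ref{rmk:jump}. By working in $L^2$ we reach the stated exponents.

\subsection{Some related work on Gram matrices and extremal polynomials}\label{sec:related}

Comparing two families of orthogonal polynomials through the Gram matrix of one in the inner product of the other is classical. It underlies Gautschi's method of modified moments \cite{Gautschi}, whose conditioning was studied by Fischer \cite{Fischer}; see \cite{GRS} for a recent account. Kwak \cite{Kwak} combines Gram matrices of growing size with local laws to study the Lanczos coefficients of $N\times N$ Wigner matrices at degrees of order $N^{1/3}$. We take the same point of view, without choosing a basis. Our stability estimate is the usual argument for a Galerkin problem with a perturbed bilinear form, known as Strang's first lemma \cite[Section~4.1]{Ciarlet}. We also use an $L^2$ Markov inequality of the kind studied in \cite{HST}.

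That the norm of the monic orthogonal polynomial of degree $n$ is comparable to the $n$th power of the capacity goes back to Widom \cite{Widom}; see \cite{AZ,CSZ} for explicit bounds of this type. We need uniform constants, and include a proof. It follows Widom's idea of correcting a power of the complex Green's function to make it single-valued and then taking its polynomial part. Since we need only bounds, a crude correction by fractional powers at the endpoints suffices.

\subsection{An overview of the proof}\label{sec:overview}

The theorem is stated as Theorem~\ref{t:main}. Its proof has three ingredients.

First, let $\Lambda_n$ be the best constant in $\|P\|_{L^2(\Gamma)}^2\le\Lambda_n\|P\|_{L^2(\mu)}^2$ for polynomials of degree at most $n$, where $\Gamma$ is the contour. By Cauchy's formula, the inner products of $\mu$ and $\nu$ agree on these polynomials up to a relative error $\Lambda_nE$. The orthogonal polynomials then agree to the same order, and an exact formula for $X_n$ gives the expansion with a remainder of order $(\Lambda_nE)^2$. This is Proposition~\ref{p:perturb}, and it needs no regularity of $\mu$. Second, the capacity normalization in $X_n$ is equivalent to $L^2(\mu)$ normalization (Lemma~\ref{l:norm}). Third, $\Lambda_n=\OO(n)$, by a computation with Chebyshev polynomials on one interval at a time (Lemma~\ref{l:contour}). The remainder is therefore $\OO(n^2E^2)=\OO(E^2\eta^{-1})$.

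Beyond elementary analysis, the proof quotes only the basic properties of the equilibrium measure listed in Appendix~\ref{app:norm}. The theta function asymptotics and the central limit theorem in \cite{DT} are separate results, which we neither use nor reprove.

\vspace{4pt}
\noindent{\bf Conventions.} The space of complex polynomials of degree at most $n$ is $\cP_n$, and $\bar P$ is obtained from $P$ by conjugating its coefficients. The norms of $L^2(\mu)$ and $L^2(\Gamma,|\sd z|)$ are $\|\cdot\|_\mu$ and $\|\cdot\|_\Gamma$. For a matrix, $\|A\|_\infty=\max_{i,j}|A_{ij}|$. For a column $x=(x_1,x_2)^T$ we let $x^\perp$ be the row $(-x_2,x_1)$. The constant $C$ may change from line to line, and depends only on the parameters $g,p,D,K$ of Section~\ref{sec:intervals}.

\section{Orthogonal polynomials and their perturbations}

Let $\mu$ be a finite positive measure on $\mathbb R$ whose support is compact and infinite, and let $\pi_n(\cdot;\mu)$ be its monic orthogonal polynomials. For a finite, possibly signed, measure $\sigma$ of compact support, write
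\[
\cC_\sigma f(z)=\frac1{2\pi\I}\int\frac{f(\lambda)}{\lambda-z}\,\sigma(\sd\lambda),\qquad c_0(z;\sigma)=\cC_\sigma1(z).
\]
With $c_n(\cdot;\mu)=\cC_\mu\pi_n(\cdot;\mu)$ and $\gamma_n(\mu)=-2\pi\I\|\pi_n(\cdot;\mu)\|_\mu^{-2}$, the Fokas--Its--Kitaev matrix is
\[
Y_n(z;\mu)=\begin{bmatrix}\pi_n(z;\mu)&c_n(z;\mu)\\ \gamma_{n-1}(\mu)\pi_{n-1}(z;\mu)&\gamma_{n-1}(\mu)c_{n-1}(z;\mu)\end{bmatrix},\qquad n\ge1.
\]
Expanding $(\lambda-z)^{-1}$ in powers of $1/z$ and using orthogonality gives
\begin{equation}\label{eq:infty}
Y_n(z;\mu)z^{-n\sigma_3}\to I\quad\text{as }z\to\infty,\qquad\sigma_3=\operatorname{diag}(1,-1).
\end{equation}
Also $\det Y_n\equiv1$, a standard fact that is recovered in Step 3 below.

\subsection{Perturbation theory for general measures}

Let $\Gamma$ be a finite union of piecewise smooth, counter-clockwise Jordan curves with disjoint closed interiors, and let $\chi$ be the indicator function of the region inside $\Gamma$. Let $\nu$ be a finite measure on $\mathbb R$ such that $\nu-\mu$ is supported inside $\Gamma$, and put
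\[
\phi(z)=c_0(z;\mu-\nu).
\]
Fix $\mathfrak c\in\mathbb C\setminus\{0\}$ and an integer $p\ge0$; both are specified in Section~\ref{sec:intervals}. Following \cite{DT}, define
\begin{gather*}
\check Y_n(z;\mu)=\mathfrak c^{(n-p)\sigma_3}\,Y_n(z;\mu)\begin{bmatrix}1&-\chi(z)c_0(z;\mu)\\0&1\end{bmatrix},\\
X_n(z;\mu,\nu)=\check Y_n(z;\nu)\check Y_n(z;\mu)^{-1},\qquad
M_n(z;\mu)=\check Y_n(z;\mu)\begin{bmatrix}0&1\\0&0\end{bmatrix}\check Y_n(z;\mu)^{-1}.
\end{gather*}
Let $u$ and $v$ be the first columns of $\check Y_n(\cdot;\mu)$ and $\check Y_n(\cdot;\nu)$. Thus
\begin{equation}\label{eq:u}
u_1=\mathfrak c^{n-p}\pi_n(\cdot;\mu),\qquad u_2=\mathfrak c^{p-n}\gamma_{n-1}(\mu)\pi_{n-1}(\cdot;\mu).
\end{equation}
Since $\det\check Y_n\equiv1$, we have $M_n=uu^\perp$. In particular $M_n$ is a polynomial, so its values on $\Gamma$ are unambiguous. Finally, set
\[
\Lambda_n=\max_{0\ne P\in\cP_n}\frac{\|P\|_\Gamma^2}{\|P\|_\mu^2},\qquad B_n=\max\{\|u_1\|_\mu,\|u_2\|_\mu\}.
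\]

\begin{proposition}\label{p:perturb}
Let $n\ge1$ and suppose $\varepsilon:=\Lambda_n\|\phi\|_{L^\infty(\Gamma)}\le1/2$. Then $Y_n(\cdot;\nu)$ is well defined, $X_n$ extends analytically to $\mathbb C\setminus\Gamma$, and for $z\notin\Gamma$
\begin{equation}\label{eq:general}
\left\|X_n(z;\mu,\nu)-I-\frac1{2\pi\I}\int_\Gamma\frac{\phi(s)M_n(s;\mu)}{s-z}\,\sd s\right\|_\infty\le\frac{\varepsilon^2B_n^2}{\pi\dist(z,\Gamma)}.
\end{equation}
\end{proposition}

\begin{proof}
\underline{Step 1}: \emph{The inner products are close.} For a polynomial $F$, Fubini's theorem and Cauchy's formula give $\int F\,\sd(\nu-\mu)=\int_\Gamma F\phi\,\sd s$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:form}
\left|\int PQ\,\sd(\nu-\mu)\right|\le\int_\Gamma|PQ\phi|\,|\sd s|\le\varepsilon\|P\|_\mu\|Q\|_\mu,\qquad P,Q\in\cP_n.
\end{equation}
Taking $Q=\bar P$ shows that $\int|P|^2\sd\nu\ge\frac12\|P\|_\mu^2$ on $\cP_n$. Hence $\pi_0(\cdot;\nu),\dots,\pi_n(\cdot;\nu)$ exist and have nonzero norms.

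\smallskip
\underline{Step 2}: \emph{The polynomials are close.} Let $Q\in\cP_{n-1}$, and let $q$ be its coefficient of $\lambda^{n-1}$. By orthogonality and \eqref{eq:u},
\[
\int uQ\,\sd\mu=\begin{bmatrix}0\\-2\pi\I\,\mathfrak c^{p-n}q\end{bmatrix}=\int vQ\,\sd\nu.
\]
For $i=1,2$, the difference $d_i=v_i-u_i$ lies in $\cP_{n-1}$, because $u_1$ and $v_1$ have the same leading coefficient. We may therefore take $Q=\bar d_i$, and Step 1 gives
\[
\tfrac12\|d_i\|_\mu^2\le\int(v_i-u_i)\bar d_i\,\sd\nu=\int u_i\bar d_i\,\sd(\mu-\nu)\le\varepsilon\|u_i\|_\mu\|d_i\|_\mu.
\]
Consequently,
\begin{equation}\label{eq:close}
\|v_i-u_i\|_\mu\le2\varepsilon\|u_i\|_\mu,\qquad i=1,2.
\end{equation}

\smallskip
\underline{Step 3}: \emph{An exact formula.} We claim that
\begin{equation}\label{eq:exact}
X_n(z;\mu,\nu)=I+\frac1{2\pi\I}\int_\Gamma\frac{\phi(s)\,v(s)u(s)^\perp}{s-z}\,\sd s.
\end{equation}
This is the integrated form of the jump relation in \cite{DT}; we verify it directly. Take $z$ off $\Gamma\cup\supp\mu\cup\supp\nu$. For any columns $x,\tilde x,y,\tilde y$, one has $[y,\tilde y]\adj[x,\tilde x]=\tilde yx^\perp-y\tilde x^\perp$, where $\adj$ is the adjugate. Consider
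\[
W=[v,\cC_\nu v]\adj[u,\cC_\mu u]=(\cC_\nu v)u^\perp-v(\cC_\mu u)^\perp.
\]
By \eqref{eq:infty}, $W\to I$ at infinity. If $P$ and $Q$ are polynomials, then so is $Q\,\cC_\sigma P-\cC_\sigma(PQ)$, because $\lambda-z$ divides $Q(z)-Q(\lambda)$. Thus $W-\cC_{\nu-\mu}(vu^\perp)$ is a polynomial that tends to $I$, and so
\[
W=I+\cC_{\nu-\mu}(vu^\perp).
\]
The case $\nu=\mu$ says that $\det Y_n(\cdot;\mu)\equiv1$, so the inverse in $X_n$ is an adjugate. The second columns of $\check Y_n(\cdot;\mu)$ and $\check Y_n(\cdot;\nu)$ are $\cC_\mu u-\chi c_0(\cdot;\mu)u$ and $\cC_\nu v-\chi c_0(\cdot;\nu)v$. With $F=vu^\perp$, it follows that
\[
X_n=W+\chi\phi F=I+\cC_{\nu-\mu}F+\chi\phi F.
\]
On the other hand, for $\lambda\ne z$ inside $\Gamma$, the residue theorem gives
\[
\frac1{2\pi\I}\int_\Gamma\frac{F(s)\,\sd s}{(\lambda-s)(s-z)}=\frac{\chi(z)F(z)-F(\lambda)}{\lambda-z}.
\]
Integrate this against $(\mu-\nu)(\sd\lambda)/(2\pi\I)$. The left side becomes the integral term in \eqref{eq:exact}, and the right side becomes $\chi\phi F+\cC_{\nu-\mu}F$. This proves \eqref{eq:exact}, whose right side is analytic off $\Gamma$.

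\smallskip
To conclude, recall that $M_n=uu^\perp$. By \eqref{eq:exact}, the matrix on the left of \eqref{eq:general} is
\[
\frac1{2\pi\I}\int_\Gamma\frac{\phi(s)\,(v(s)-u(s))u(s)^\perp}{s-z}\,\sd s.
\]
By the second inequality in \eqref{eq:form} and by \eqref{eq:close}, each entry has modulus at most $\varepsilon\cdot2\varepsilon B_n\cdot B_n/(2\pi\dist(z,\Gamma))$.
\end{proof}

\subsection{Estimates for measures supported on multiple intervals}\label{sec:intervals}

It remains to bound $B_n$ and $\Lambda_n$. We do so for the following class of measures.

\begin{assum}\label{a:mu}
The probability measure $\mu$ may depend on a parameter $N$. The following hold with integers $g,p\ge0$ and a constant $D\ge1$ that do not.
\begin{enumerate}
\item Square-root edges and spikes: For disjoint intervals $[\mathtt a_j,\mathtt b_j]$ and weights $w_j\ge0$,
\[
\mu(\sd\lambda)=\rho(\lambda)\,\sd\lambda+\sum_{j=1}^pw_j\delta_{\mathtt c_j}(\sd\lambda),\qquad
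\rho(\lambda)=\sum_{j=1}^{g+1}h_j(\lambda)\mathbf 1_{[\mathtt a_j,\mathtt b_j]}(\lambda)\sqrt{(\mathtt b_j-\lambda)(\lambda-\mathtt a_j)}.
\]
\item Uniformity: All $\mathtt a_j,\mathtt b_j,\mathtt c_j$ lie in $[-D,D]$, and $\mathtt b_j-\mathtt a_j\ge1/D$. Each $h_j$ is measurable, with $1/D\le h_j\le D$ on $[\mathtt a_j,\mathtt b_j]$.
\end{enumerate}
\end{assum}

This is implied by \cite[Assumption~1]{DT}, which in addition requires analytic $h_j$, separation of all endpoints and spikes, and a lower bound on the nonzero $w_j$.

Let $\sS=\bigcup_j[\mathtt a_j,\mathtt b_j]$ and let $\kappa$ be its logarithmic capacity. From now on $p$ is the number of spikes and, as in \cite{DT}, $\mathfrak c=\lim_{z\to\infty}\e^{\mathfrak g(z)}/z$, where $\Re\mathfrak g$ is the Green's function of the complement of $\sS$ with pole at infinity. We use only that
\begin{equation}\label{eq:cap}
|\mathfrak c|=\kappa^{-1},\qquad\frac1{4D}\le\kappa\le\frac D2.
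\end{equation}
The inequalities hold because capacity is monotone and an interval of length $L$ has capacity $L/4$.

\begin{lemma}\label{l:norm}
Under Assumption~\ref{a:mu}, $C^{-1}\kappa^n\le\|\pi_n(\cdot;\mu)\|_\mu\le C\kappa^n$ for all $n\ge0$.
\end{lemma}
\begin{proof}
The proof is given in Appendix~\ref{app:norm}.
\end{proof}

The contour is the one used in \cite{DT}. Let $\Gamma_j(\eta)$ be the boundary of the rectangle
\[
\{z:\ \mathtt a_j-\eta\le\Re z\le\mathtt b_j+\eta,\ |\Im z|\le\eta\},
\]
where $\eta>0$ is small enough that these rectangles are disjoint, and let $\Gamma=\Gamma(\eta)=\bigcup_j\Gamma_j(\eta)$.

\begin{lemma}\label{l:contour}
Under Assumption~\ref{a:mu}, if $1\le n\le K\eta^{-1/2}$ then $\Lambda_n\le Cn$.
\end{lemma}
\begin{proof}
Fix $j$ and map $[\mathtt a_j,\mathtt b_j]$ affinely onto $[-1,1]$. This changes lengths by a factor between $1/D$ and $2D$, and takes $\Gamma_j$ to the corresponding rectangular contour $\Gamma'$ with parameter $\eta'\le Cn^{-2}$. Since $h_j\ge1/D$ and the rest of $\mu$ is nonnegative, it suffices to show that
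\[
\int_{\Gamma'}|P|^2|\sd z|\le Cn\|P\|_*^2\quad\text{for }P\in\cP_n,\qquad\|P\|_*^2:=\frac2\pi\int_{-1}^1|P(x)|^2\sqrt{1-x^2}\,\sd x.
\]

The Chebyshev polynomials of the second kind $U_k$ are orthonormal for $\|\cdot\|_*$ and satisfy $|U_k|\le k+1$ on $[-1,1]$. The identity $U_k'-U_{k-2}'=2kU_{k-1}$ gives
\[
U_k'=2kU_{k-1}+2(k-2)U_{k-3}+\cdots.
\]
In this basis, the matrix of differentiation on $\cP_n$ has at most $n^2$ nonzero entries, each of size at most $2n$. Hence $\|P'\|_*\le2n^2\|P\|_*$. Taylor's formula now gives
\begin{equation}\label{eq:shift}
\|P(\cdot+t)\|_*\le\e^{2n^2|t|}\|P\|_*\le C\|P\|_*,\qquad t\in\mathbb C,\ |t|\le2\eta'.
\end{equation}

We split $\Gamma'$ into two parts. The first consists of the points $x\pm\I\eta'$ with $|x|\le1-n^{-2}$. There $1\le n\sqrt{1-x^2}$, so by \eqref{eq:shift} this part contributes at most
\[
\frac{\pi n}2\left(\|P(\cdot+\I\eta')\|_*^2+\|P(\cdot-\I\eta')\|_*^2\right)\le Cn\|P\|_*^2.
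\]
The remaining part has length $4n^{-2}+8\eta'\le Cn^{-2}$. Each of its points is $x+t$ for some $x\in[-1,1]$ and $|t|\le2\eta'$. Expanding $P(\cdot+t)$ in the $U_k$ and using \eqref{eq:shift}, we get
\[
|P(x+t)|^2\le\|P(\cdot+t)\|_*^2\sum_{k=0}^nU_k(x)^2\le Cn^3\|P\|_*^2.
\]
So this part also contributes at most $Cn\|P\|_*^2$.
\end{proof}

We can now prove \cite[Theorem~2.4]{DT}.

\begin{theorem}\label{t:main}
Let $\mu=\mu(N)$ satisfy Assumption~\ref{a:mu} for all large $N$, and let $\eta=\eta(N)$. Let $\nu=\nu(N)$ be a measure on $\mathbb R$ such that $\nu-\sum_{j=1}^pw_j\delta_{\mathtt c_j}$ is supported inside $\Gamma=\Gamma(\eta)$ and
\[
\|c_0(\cdot;\mu-\nu)\|_{L^\infty(\Gamma)}\le E=E(N,\eta).
\]
Suppose $1\le n\le K\eta^{-1/2}$ for a constant $K$, and $E\eta^{-1/2}\to0$ as $N\to\infty$. Then
\begin{equation}\label{eq:main}
X_n(z;\mu,\nu)=I+\frac1{2\pi\I}\int_\Gamma\frac{c_0(s;\mu-\nu)M_n(s;\mu)}{s-z}\,\sd s+\OO\left(\frac{E^2\eta^{-1}}{1+|z|}\right),
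\end{equation}
uniformly for $z$ at a distance from $\Gamma$ that is bounded below. More precisely, there is a constant $C$ such that, whenever $nE\le1/C$, the entries of the error term are at most $Cn^2E^2/\dist(z,\Gamma)$ in modulus for every $z\notin\Gamma$.
\end{theorem}
\begin{proof}
The spikes cancel in $\nu-\mu$, so this measure is supported inside $\Gamma$. Lemma~\ref{l:contour} gives $\varepsilon\le CnE\le CE\eta^{-1/2}$, so $\varepsilon\le1/2$ when $nE$ is small, and in particular for large $N$. By \eqref{eq:u}, \eqref{eq:cap} and Lemma~\ref{l:norm},
\[
\|u_1\|_\mu=\kappa^{p-n}\|\pi_n(\cdot;\mu)\|_\mu\le C,\qquad
\|u_2\|_\mu=\frac{2\pi\kappa^{n-p}}{\|\pi_{n-1}(\cdot;\mu)\|_\mu}\le C.
\]
Proposition~\ref{p:perturb} therefore bounds the error by $Cn^2E^2/\dist(z,\Gamma)$. Finally, $\eta\le K^2$, so $\Gamma$ lies in a fixed disk. Hence $\dist(z,\Gamma)\ge\delta$ implies $1+|z|\le C(1+\delta^{-1})\dist(z,\Gamma)$. Together with $n^2\le K^2\eta^{-1}$, this gives \eqref{eq:main}.
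\end{proof}

The next two remarks compare the theorem with \cite[Proposition~2.1]{DT}. They play no part in its proof.

\begin{remark}\label{rmk:jump}
The jump matrix in \cite{DT} is $I+\phi M_n$. Its distance $\beta=\|\phi M_n\|_{L^\infty(\Gamma)}$ from the identity (in the Frobenius norm, say) need not be small under the hypotheses of the theorem. Let $\mu$ be the semicircle law on $[-1,1]$, and take
\[
\nu=(1-t)\mu+t\delta_1,\qquad t=n^{-7/2},\qquad\eta=n^{-2},\qquad n\to\infty.
\]
The Stieltjes transform of $\mu$ is bounded by $2$, so $2\pi|\phi|\le t(n^2+2)$ on $\Gamma$ and we may take $E$ with $E\eta^{-1/2}=\OO(n^{-1/2})$. At $z=1+\eta$, however, $2\pi|\phi|\ge t(n^2-2)$ and $|(M_n)_{12}|=U_n(1+\eta)^2\ge n^2$. Thus $\beta\to\infty$.
\end{remark}

\begin{remark}
In \cite{DT}, \eqref{eq:main} is presented as an instance of a general expansion with error $\OO(C_\Gamma\beta^2/(1+|z|))$. Here $C_\Gamma$ is the $L^2(\Gamma)$ norm of the exterior boundary value of the Cauchy integral, which is uniformly bounded for these rectangles \cite{BK}. That form of the error also holds. If $C_\Gamma\beta>1/2$, it is weaker than \eqref{eq:main}. If $C_\Gamma\beta\le1/2$, the usual small-norm argument applies. Indeed, the exterior boundary value $X_n^-$ satisfies $X_n^-u=v$, so the density in \eqref{eq:exact} is $X_n^-\phi M_n$. Then $\|X_n^--I\|_\Gamma\le C_\Gamma\beta(\|X_n^--I\|_\Gamma+C)$, and the density $(X_n^--I)\phi M_n$ of the remainder has $L^2(\Gamma)$ norm $\OO(C_\Gamma\beta^2)$.
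\end{remark}

\section{An algorithmic application: Perturbed formulae for the Lanczos algorithm}

The Lanczos algorithm returns the recurrence coefficients of a spectral measure. For a measure with orthonormal polynomials $p_k$, these are defined by $\lambda p_k=b_kp_{k+1}+a_kp_k+b_{k-1}p_{k-1}$, where terms with index $-1$ are zero. Steps 1 and 2 above control them directly. Set
\[
\Delta_{k,l}=\int p_k(\cdot;\mu)p_l(\cdot;\mu)\,\sd(\nu-\mu)=\int_\Gamma p_k(s;\mu)p_l(s;\mu)\phi(s)\,\sd s.
\]
The linear terms below are the classical first variations (cf.~\cite{Fischer}); the point is the uniform remainder.

\begin{corollary}
In the setting of Theorem~\ref{t:main}, $\Delta_{k,l}=\OO(nE)$ for $k,l\le n$. Moreover, uniformly for $0\le k<n$,
\begin{align*}
a_k(\nu)&=a_k(\mu)+b_k(\mu)\Delta_{k+1,k}-b_{k-1}(\mu)\Delta_{k,k-1}+\OO(n^2E^2),\\
b_k(\nu)&=b_k(\mu)+\tfrac12b_k(\mu)\left(\Delta_{k+1,k+1}-\Delta_{k,k}\right)+\OO(n^2E^2).
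\end{align*}
\end{corollary}
\begin{proof}
By \eqref{eq:form}, $|\Delta_{k,l}|\le\varepsilon\le CnE$. For either measure, write $\pi_k=\lambda^k+s_k\lambda^{k-1}+\cdots$, with $s_0=0$, and let $H_k$ be the squared norm of $\pi_k$. Then $a_k=s_k-s_{k+1}$ and $b_k^2=H_{k+1}/H_k$. For $k\le n$, orthogonality gives the first equality in each of
\begin{align*}
\frac{H_k(\nu)}{H_k(\mu)}-1&=\frac1{H_k(\mu)}\int\pi_k(\cdot;\nu)\pi_k(\cdot;\mu)\,\sd(\nu-\mu)=\Delta_{k,k}+\OO(\varepsilon^2),\\
s_k(\mu)-s_k(\nu)&=\frac1{H_{k-1}(\mu)}\int\pi_k(\cdot;\nu)\pi_{k-1}(\cdot;\mu)\,\sd(\nu-\mu)=b_{k-1}(\mu)\left(\Delta_{k,k-1}+\OO(\varepsilon^2)\right),
\end{align*}
where $k\ge1$ in the second line. The second equalities follow from \eqref{eq:form} and from \eqref{eq:close} at degree $k$, since $\Lambda_k\le\Lambda_n$. As $b_k(\mu)\le D$, the formulae follow.
\end{proof}

\appendix

\section{Norms of the monic polynomials: Proof of Lemma~\ref{l:norm}}\label{app:norm}

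We use the following textbook facts \cite[Chapters~3--5]{Ransford}. A finite union $\sS$ of nondegenerate compact intervals carries a probability measure $\omega$ without atoms, its equilibrium measure. The potential $\int\log|z-\lambda|\,\omega(\sd\lambda)$ is continuous on $\mathbb C$ and equals $\log\kappa$ on $\sS$.

We also use Cauchy's theorem on large half-disks. If $G$ is analytic for $\Im z>0$, continuous for $\Im z\ge0$, and $G(z)=\alpha/z+\OO(z^{-2})$ at infinity, then
\begin{equation}\label{eq:half}
\lim_{R\to\infty}\int_{-R}^RG(x)\,\sd x=-\pi\I\alpha.
\end{equation}

\subsection{Step 1: A comparison function}

Let $k$ be any integer, and put $m_j=(k-g)\,\omega([\mathtt a_j,\mathtt b_j])$. For $j\le g$, choose $\theta_j\in[0,1)$ so that $m_j+\theta_j\in\mathbb Z$. Let $\theta_{g+1}=g-\sum_{j\le g}\theta_j\ge0$. The numbers $m_j+\theta_j$, $1\le j\le g+1$, sum to $k$, so the last one is an integer too. Using principal branches, define
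\[
F_k(z)=\exp\left((k-g)\int\log(z-\lambda)\,\omega(\sd\lambda)\right)\prod_{j=1}^{g+1}(z-\mathtt b_j)^{\theta_j},\qquad\Im z>0.
\]
This function extends continuously to $\Im z\ge0$. Indeed, $\theta_j\ge0$, the real part of the integral is the potential, and its imaginary part is continuous by dominated convergence because $\omega$ has no atoms. Values on $\mathbb R$ will always be those of this extension.

At $x\in\mathbb R\setminus\sS$, the argument of $F_k$ is $\pi\sum_{j:\,\mathtt a_j>x}(m_j+\theta_j)\in\pi\mathbb Z$. So $F_k$ is real on $\mathbb R\setminus\sS$, and it continues analytically to $\mathbb C\setminus\sS$ by reflection. Since $z^{-k}F_k(z)\to1$, its Laurent series at infinity has leading term $z^k$, and the coefficients are real. Finally,
\begin{equation}\label{eq:F}
|F_k(x)|=\kappa^{k-g}\prod_{j=1}^{g+1}|x-\mathtt b_j|^{\theta_j}\le\kappa^{k-g}(2D)^g\le C\kappa^k,\qquad x\in\sS.
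\end{equation}

\subsection{Step 2: The lower bound}

Write $\pi_n=\pi_n(\cdot;\mu)$. Apply \eqref{eq:half} to $G=\pi_nF_{-n-1}$, for which $\alpha=1$, and take imaginary parts. By \eqref{eq:F} and the Cauchy--Schwarz inequality,
\[
\pi=\left|\int_{\sS}\pi_n\Im F_{-n-1}\,\sd x\right|\le C\kappa^{-n}\int_{\sS}|\pi_n|\,\sd x\le C\kappa^{-n}\|\pi_n\|_\mu\left(\int_{\sS}\frac{\sd x}{\rho(x)}\right)^{1/2}.
\]
The last integral is at most $\pi D(g+1)$. This proves the lower bound.

\subsection{Step 3: The upper bound}

Recall that $\pi_n$ minimizes $\|\cdot\|_\mu$ among monic polynomials of degree $n$. If $n<p$, then $\|\pi_n\|_\mu\le\|\lambda^n\|_\mu\le D^n\le C\kappa^n$. So let $k=n-p\ge0$, and let $P$ be the polynomial part of $F_k$ at infinity. It is real and monic of degree $k$, and $H=F_k-P=\OO(1/z)$. Apply \eqref{eq:half} to $G=H^2$, for which $\alpha=0$, and take real parts:
\[
\int_{\mathbb R}(\Re H)^2\,\sd x=\int_{\mathbb R}(\Im H)^2\,\sd x=\int_{\sS}(\Im F_k)^2\,\sd x.
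\]
Since $P=\Re F_k-\Re H$ on $\mathbb R$, \eqref{eq:F} gives $\|P\|_{L^2(\sS,\sd x)}\le2\|F_k\|_{L^2(\sS,\sd x)}\le C\kappa^k$. The polynomial $P(\lambda)\prod_{j=1}^p(\lambda-\mathtt c_j)$ is monic of degree $n$ and vanishes at every spike. Since $\rho\le D^2$,
\[
\|\pi_n\|_\mu\le\Big\|P\prod_{j=1}^p(\lambda-\mathtt c_j)\Big\|_\mu\le D(2D)^p\|P\|_{L^2(\sS,\sd x)}\le C\kappa^n.
\]
This completes the proof of Lemma~\ref{l:norm}. \qed

\end{document}
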